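# Gaussian boundaries for means of bounded random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct confidence sequences (CSs) and confidence intervals (CIs) for the common conditional mean of bounded observations. Start from any equal-tailed CS $\bar X_t\pm\sigma g_t/t$ for Gaussian data with known variance. We convert it into a CS that needs no knowledge of the variance and has finite-sample coverage under martingale dependence. On iid data, its half-width is at most $\sigma g_t/t+O(\log^4 t/t)$ at all times simultaneously, with no regularity assumption on $g$. At a fixed sample size $n$ we obtain $\sigma z_{1-\alpha/2}/\sqrt n+O(\log(n/\alpha)/n)$, uniformly in the level and the distribution, and this remainder is optimal up to a factor $\sqrt{\log n}$. The constructions extend to sampling without replacement. The main tool compares the boundary-crossing probabilities of martingales with those of Brownian motion.

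## 1 Introduction

Let $X_1,X_2,\dots$ take values in $[0,1]$, each with conditional mean $\mu$ given the past. We ask two questions. (Q1) Which confidence sequences for Gaussian data with known variance can be matched in this model, with guaranteed coverage? (Q2) How much width is lost at a given finite sample size?

Our starting point is the hedged capital theorem of Waudby-Smith and Ramdas [24, Theorem 3], which yields variance-adaptive CSs and CIs by betting. Its bets are tuned to the Chernoff constant $\sqrt{2\log(2/\alpha)}$, which exceeds the normal quantile $z_{1-\alpha/2}$. Orabona and Jun [17] and Voráček and Orabona [23] developed better strategies.

The closest work to ours is by Martinez-Taboada and Ramdas [13]. Their betting CI has half-width $\sigma z_{1-\alpha/2}/\sqrt n+o(n^{-1/2})$ at each fixed iid law. They also treat large deviations, sampling without replacement, and CSs on a planned window. Ramdas and Martinez-Taboada [18] obtain the same limit in closed form for unbounded data, with a relative excess width that decays logarithmically. They also give a CS whose half-width is asymptotic to $\sigma\sqrt{2\log\log t/t}$. These efficiency statements are first-order limits for particular boundaries.

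More is known under independence. Efficient CIs appear in [1, 20], and Gaffke's interval is valid [22] and efficient at fixed, moderately small and exponentially small levels [15]. The Komlós–Major–Tusnády (KMT) coupling [11], made computable in [25], transfers Gaussian boundaries to iid sums. None of these covers martingale dependence. There the standard substitute, Skorokhod embedding, leaves a remainder of order $t^{-3/4}$.

We keep the coverage assumptions of [24] and prove the following.

- **Every Gaussian boundary is attainable.** It may be irregular, have gaps, or run forever. The extra half-width is $O(\log^4t/t)$, with an absolute constant (Theorem 2, Corollary 1).
- **At a fixed time the remainder is $O(\log(n/\alpha)/n)$**, and it cannot be $o(\sqrt{\log n}/n)$ (Corollary 2, Proposition 2).
- **Both upper bounds hold without replacement**, with the finite-population correction (Theorem 3).

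To our knowledge, neither the general transfer nor remainders of this order were previously known in this model. The gain is in the guarantees: our constants are very large, and we do not claim narrower intervals at practical sample sizes.

The idea can be stated informally.

> A gambler can replace one stretch of a martingale by a Gaussian increment for a logarithmic fee, however long the stretch is. Make these replacements backwards in time, using long stretches far from the boundary and short ones near it. Only the fees paid since the last contact with the boundary matter, and there are polylogarithmically many of them.

**Outline.** Section 2 fixes notation and Section 3 treats a single stretch. Section 4 contains the main results, and Section 5 adapts them to sampling without replacement. Section 6 traces the ideas we borrow. Proofs are in Appendix A.

## 2 Boundaries, martingales and their clocks

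Let $\mathcal P^\mu$ be the set of laws of $[0,1]$-valued sequences with $\mathbb E(X_t\mid\mathcal F_{t-1})=\mu$ for all $t$. We call $([l_t,u_t])_{t\ge1}$ an *equal-tailed $(1-\alpha)$-CS* if, for every $\mu$ and $P\in\mathcal P^\mu$,
$$P(\exists t:l_t>\mu)\le\alpha/2\quad\text{and}\quad P(\exists t:u_t<\mu)\le\alpha/2 .$$
Its half-width is $\operatorname{hw}[l_t,u_t]=(u_t-l_t)_+/2$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\bar\Phi=1-\Phi$, and $z_q=\Phi^{-1}(q)$. Let $B$ be a standard Brownian motion.

### 2.1 Gaussian boundaries

Given times $0<v_1<v_2<\cdots$, a sequence $g_t\in(0,\infty]$ is a *Gaussian boundary of level $p$* if
$$P(\exists t:B(v_t)\ge g_t)\le p .$$
The default is $v_t=t$. Times at which $g_t$ is finite are called *looks*.

Examples of level $\alpha/2$ are the single look $g_n=z_{1-\alpha/2}\sqrt n$ and, by reflection, the flat boundary $g_t=z_{1-\alpha/4}\sqrt n$ for $t\le n$. Group-sequential and iterated-logarithm boundaries also qualify.

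A boundary obtained by thresholding a mixture of exponential martingales at $2/\alpha$ always has $g_t\ge\sqrt{2t\log(2/\alpha)}$, because $\lambda x-\lambda^2t/2\le x^2/(2t)$. At $\alpha=0.05$ this is $2.72\sqrt t$. The two examples give $1.96\sqrt n$ and $2.24\sqrt n$ at time $n$.

### 2.2 The variance clock

Let $(S_j)$ be a martingale with $S_0=0$ and increments $|y_j|\le1$. Set
$$V_j=\sum_{i\le j}y_i^2,\qquad \tau(v)=\min\{j:V_j\ge v\},\qquad S(v)=S_{\tau(v)},$$
with $S(v)=-\infty$ if $\tau(v)=\infty$.

Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, the capital process of a constant bet $\lambda\in[0,1/2]$ satisfies
$$\prod_{i\le j}(1+\lambda y_i)\ge\exp(\lambda S_j-\lambda^2V_j).\tag{1}$$
Ville's inequality says that a nonnegative supermartingale started at 1 ever reaches $1/p$ with probability at most $p$. With $\lambda=\sqrt{L/a}$, it gives a standard bound (cf. [6]).

**Lemma 1.** *Let $L>0$, let $\vartheta$ be a stopping time, and let $a\ge4L$ be $\mathcal F_\vartheta$-measurable. The probability that some $j\ge\vartheta$ has $V_j-V_\vartheta\le a$ and $S_j-S_\vartheta\ge2\sqrt{La}$ is at most $e^{-L}$.*

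Throughout, $\delta\in(0,1)$ is an auxiliary error probability, and
$$L(v):=\text{the smallest power of two that is at least }\max\{16,\ 2\log((v+1)/\delta)\}.$$
In particular, $v+1\le\delta e^{L(v)/2}$.

## 3 Warmup: betting towards a single look

The next inequality says that a gambler who holds $\Phi(z)$ and stakes $\phi(z)$ on a small fair outcome $\eta$ ends up with at least $\Phi(z^+)$.

**Lemma 2.** *Let $q=1+z^2$, suppose $q\eta^2\le1/64$, and put*
$$z^+=\frac{z+\eta-q|\eta|^3}{\sqrt{1-\eta^2}} .$$
*Then $|z^+-z|\le1.2|\eta|$, and*
$$\text{(a)}\ \ \Phi(z^+)\le\Phi(z)+\phi(z)\eta,\qquad\text{(b)}\ \ (z^+)^2\ge z^2+2z\eta+q\eta^2/2 .$$

The stake is that of [13], and the realized-variance clock is used in [18]. Our addition is to charge the cubic error to the position $z$ rather than to the error probability. Part (b) then bounds the total charge.

**Proposition 1.** *Suppose $V_j\to\infty$. For $v\ge0$, $h>0$, $L\ge16$ and any $\mathcal F_{\tau(v)}$-measurable $x$,*
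$$P\big(S(v+h)-S(v)\ge x\mid\mathcal F_{\tau(v)}\big)\le\bar\Phi\Big(\frac{x-160L}{\sqrt h}\Big)+3e^{-L}.$$

Using this between consecutive looks would cost $160L$ per look, which is useless under continuous monitoring. The next section removes the dependence on the number of looks.

## 4 From any Gaussian boundary to a confidence sequence

### 4.1 A boundary-crossing comparison

Put $D(L)=160L$ if the boundary has a single look, and $D(L)=10^8L^4$ otherwise.

**Theorem 1.** *For every martingale as in Section 2.2, all times $(v_t)$ and every boundary $(g_t)$,*
$$P\big(\exists t:S(v_t)\ge g_t+D(L(v_t))\big)\le P\big(\exists t:B(v_t)\ge g_t\big)+\delta/50 .$$

Nothing is assumed about the conditional variances. The proof is in Section A.4.

### 4.2 The confidence sequence

We choose predictable weights that make the variance clock run slightly ahead of the sample size. Put $L_t=L(t)$, $A=125$ and $Q_j=\sum_{i\le j}(X_i-\bar X_j)^2$. Define
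$$\nu=\min\{j:\sqrt{Q_j}\ge2A\sqrt{L_j}\},\qquad \underline\sigma_j=\max_{\nu\le i\le j}\frac{\sqrt{Q_i}-A\sqrt{L_i}}{\sqrt i}.$$
Let $\lambda_i=0$ for $i\le\nu$ and $\lambda_i=1/\underline\sigma_{i-1}$ for $i>\nu$.

With Section 5 in mind, write $Y_i=X_i$, $w_i=\lambda_i$, $b=\lambda_{\nu+1}$ and $v_t=t$. The observable clock and its passage times are
$$\widehat V_j=\min_{m\in\mathbb R}\sum_{i\le j}w_i^2(Y_i-m)^2,\qquad j_t=\min\{j:\widehat V_j\ge v_t\}.$$
If $j_t\le t$ and $g_t<\infty$, define the closed-form interval
$$G_t=\left[\frac{\sum_{i\le j_t}w_iY_i}{\sum_{i\le j_t}w_i}\pm\frac{g_t+b\,(D(L_t)+4L_t)}{\sum_{i\le j_t}w_i}\right].$$
Otherwise let $G_t=\mathbb R$.

As a safeguard, let $E_t$ be the smallest closed interval containing every $m\in[0,1]$ with
$$\sup_{-1/(1-m)\le\lambda\le1/m}\ \prod_{i\le t}(1+\lambda(X_i-m))\le\frac{4t(t+1)^2}{\delta}.$$
Finally, let $C_t=G_t\cap E_t$. Its endpoints are the larger lower endpoint and the smaller upper endpoint of these two intervals.

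**Theorem 2 (Gaussian boundary CS [GB]).** *Let $0<\delta<\alpha<1$, and let $g$ be a Gaussian boundary of level $(\alpha-\delta)/2$.*

*(a) $(C_t)$ is an equal-tailed $(1-\alpha)$-CS over $\mathcal P^\mu$, and so is its running intersection.*

*(b) If the data are iid with variance $\sigma^2\ge0$, then with probability at least $1-\delta$,*
$$\operatorname{hw}(C_t)\le\frac{\sigma g_t}{t}+C_\star\frac{\log^4(2t/\delta)}{t}\quad\text{at every look }t.$$
*For a single look, the exponent 4 may be replaced by 1.*

Here and below, $C_\star$ is an absolute constant that may change between statements. In particular, it does not deteriorate as $\sigma\to0$.

The reduction of the level by $\delta$ can be absorbed into the width.

**Corollary 1.** *Let $g$ be any Gaussian boundary of level $\alpha/2$, and let $n\ge1$. There is an equal-tailed $(1-\alpha)$-CS over $\mathcal P^\mu$ such that, for iid data, with probability at least $1-\alpha/(2\sqrt n)$,*
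$$\operatorname{hw}(C_t)\le\frac{\sigma g_t}{t}+\frac{\sigma}{\sqrt{nt}}+C_\star\frac{\log^4(2nt/\alpha)}{t}\quad\text{at every look }t.$$

The parameter $n$ is not a deadline. For $t\le n$, the middle term is absorbed by the last one.

### 4.3 Fixed sample sizes and optimality

**Corollary 2 ([GB-CI]).** *For every $n\ge1$ and $\alpha\in(0,1)$ there is an equal-tailed $(1-\alpha)$-CI over $\mathcal P^\mu$ such that, for iid data, with probability at least $1-\alpha/(2n^2)$,*
$$\operatorname{hw}(C_n)\le\frac{\sigma z_{1-\alpha/2}}{\sqrt n}+C_\star\frac{\log(2n/\alpha)}{n}.\tag{2}$$

This has the form of Bernstein's bound, with the normal quantile in the leading term. By Borel–Cantelli, it improves the almost sure remainder $o(n^{-1/2})$ of [13, 18] to $O(\log n/n)$ for bounded data.

**Remark 1.** For fixed $\sigma>0$, the remainder in (2) is also negligible whenever $\alpha\to0$ with $\log(1/\alpha)=o(n)$. Moreover $C_n\subseteq E_n$, the empirical likelihood interval with log-threshold $\log(1/\alpha)+O(\log n)$, which underlies the large-deviation benchmark of [5]. Thus one construction addresses the three regimes studied under independence in [15].

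The remainder in (2) is nearly the best possible, even if coverage is required only for iid Bernoulli data.

**Proposition 2.** *Fix $\alpha\in(0,1)$ and $p\in(0,1/2)$, and let $\sigma^2=p(1-p)$. There are $c>0$ and $n_0$ with the following property. For $n\ge n_0$, every possibly randomized equal-tailed $(1-\alpha)$-CI for a Bernoulli mean satisfies*
$$P_p\Big(\operatorname{hw}\ge\frac{\sigma z_{1-\alpha/2}}{\sqrt n}+c\,\frac{\sqrt{\log n}}{n}\Big)\ge n^{-3/4}.$$

## 5 Gaussian boundaries while sampling without replacement (WoR)

Now draw $X_1,\dots,X_n$ uniformly without replacement from $N\ge n$ fixed numbers in $[0,1]$, with mean $\mu$ and variance $\sigma^2$ (divisor $N$). Put
$$\gamma_i=\frac N{N-i+1},\qquad\Gamma=\gamma_n,\qquad Y_i=\frac{X_i}{\gamma_i}+\frac1N\sum_{l<i}X_l,\qquad v_t=\sum_{i\le t}\gamma_i^2 .$$
With $\mu_i=\mathbb E(X_i\mid\mathcal F_{i-1})$, we have $Y_i-\mu=(X_i-\mu_i)/\gamma_i$. Repeat the construction of Section 4.2 with these $Y_i$ and $v_t$, and with
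$$L_t=L(\Gamma^2t),\qquad A=125\Gamma^3,\qquad w_i=\lambda_i\gamma_i^2,\qquad b=\Gamma\lambda_{\nu+1}.$$
The quantities $Q_j$ and $E_t$ are still computed from the $X_i$.

**Theorem 3 ([GB-WoR]).** *Let $0<\delta<\alpha<1$, and let $(g_t)_{t\le n}$ be a Gaussian boundary of level $(\alpha-\delta)/2$ for the times $(v_t)$. For every population, $(C_t)_{t\le n}$ is an equal-tailed $(1-\alpha)$-CS. With probability at least $1-\delta$,*
$$\operatorname{hw}(C_t)\le\frac{\sigma g_t}{v_t}+C_\star\Gamma^6\frac{\log^4(2\Gamma t/\delta)}{t}\quad\text{at every look }t.$$
*For a single look, the exponent 4 may be replaced by 1.*

If $n/N$ is bounded away from 1, the choices made in Corollary 2 give half-width at most
$$\sigma z_{1-\alpha/2}\sqrt{\frac{1-(n-1)/N}{n}}+O\Big(\frac{\log(2n/\alpha)}n\Big).\tag{3}$$

## 6 A brief history of the ingredients

- **Martingale limit theory.** Proposition 1 is a one-sided, realized-variance relative of the normal approximations of Bolthausen [2] and Grama and Haeusler [7].
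- **Random walks.** Our backward argument is a Lindeberg replacement with adaptive blocks. Exchanging absorption for reflection under time reversal is Siegmund's duality [21]. Choosing step sizes by distance to the boundary comes from Muller's walk on spheres [16].
- **Sequential analysis.** Boundaries indexed by accumulated variance appear in [9, 12]. Gaussian boundaries on bounded horizons are studied with asymptotic coverage in [14].
- **Portfolios.** The interval $E_t$ rests on Cover's universal portfolio [4], used for CSs in [17]. Combining a Gaussian-efficient interval with such a mixture also appears in [13].

## 7 Summary

For bounded means, an unknown variance and martingale dependence together cost at most a polylogarithmic multiple of $1/t$ in half-width on iid data, whichever Gaussian boundary is chosen. Three problems remain open here: making the constants practical, lowering the exponent 4, and closing the factor $\sqrt{\log n}$ between Corollary 2 and Proposition 2.

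## A Proofs of main results

### A.1 Proof of Lemma 2

The hypothesis gives $|\eta|\le1/8$ and $|z\eta|\le1/8$. For $|\xi|\le|\eta|$, put $f(\xi)=(z+\xi)/\sqrt{1-\xi^2}$.

Since $(1-\xi^2)^{-1/2}\le1+\xi^2$, we have $|f(\xi)-z|\le(1+\frac1{64}+\frac18)|\eta|$ and $|z^+-f(\eta)|\le|\eta|/63$. All these points therefore lie in $I=[z\pm1.2|\eta|]$. On $I$, the function $\log\phi$ varies by at most $2.4|\eta|(|z|+1.2|\eta|)\le0.345$. Hence $\max_I\phi\le1.5\min_I\phi$.

For $\psi=\Phi\circ f$, differentiation gives $\psi'(0)=\phi(z)$ and
$$\psi''(\xi)=\frac{\xi\,\phi(f(\xi))}{(1-\xi^2)^{7/2}}\Big[2-z\xi-3\xi^2-2z\xi^3-z^2(2+z\xi+\xi^2)\Big].$$
The bracket is at most $2.2q$ in absolute value, so $|\psi''(\xi)|\le2.4q|\xi|\max_I\phi$. Integrating twice,
$$\Phi(f(\eta))\le\Phi(z)+\phi(z)\eta+0.6\,q|\eta|^3\min_I\phi .$$
Since $f(\eta)-z^+\ge q|\eta|^3$, part (a) follows.

For (b), let $\zeta=\eta-q|\eta|^3$. Then $\zeta^2\ge0.96\eta^2$, $2z\zeta\ge2z\eta-q\eta^2/4$, and $2|z\zeta|\le q|\zeta|\le0.13q$. Therefore
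$$(z^+)^2\ge(z+\zeta)^2(1+\eta^2)\ge z^2+2z\eta+(0.96+z^2-0.38q)\eta^2\ge z^2+2z\eta+q\eta^2/2.\qquad\square$$

### A.2 Proof of Proposition 1

Condition on $\mathcal F_{\tau(v)}$. Re-index so that $\tau(v)$ is time 0, and subtract $S(v)$ from $S$, leaving the values of $V$ unchanged. Write $\tau=\tau(v+h)$ and
$$a_j=289L+v+h-V_j .$$
Then $a_j>289L$ for $j<\tau$. Also $0<a_\tau\le289L$ and $0\le a_0-h\le289L$.

**Step 1: the bets.** Let $z_0=(118L-x)/\sqrt{a_0}$, $\eta_j=y_{j+1}/\sqrt{a_j}$ and $q_j=1+z_j^2$. Define $z_{j+1}=z_j^+$ as in Lemma 2, up to the time
$$\vartheta=\tau\wedge\min\{j:|z_j|>2\sqrt L\}.$$
The lemma applies for $j<\vartheta$, because $(1+4L)/(289L)\le1/64$. By (a), $\Phi(z_{j\wedge\vartheta})$ is a bounded supermartingale. Hence
$$P(z_\vartheta\ge2\sqrt L)\le\Phi(z_0)+\bar\Phi(2\sqrt L)\le\Phi(z_0)+e^{-2L}.\tag{4}$$

**Step 2: the total charge.** Let $U=\sum_{j<\vartheta}q_j\eta_j^2$. If $\vartheta>0$, then $z_\vartheta^2\le(2\sqrt L+0.15)^2\le5L$. So (b) gives
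$$U/2\le5L-2\sum_{j<\vartheta}z_j\eta_j ,$$
which also holds if $\vartheta=0$.

Apply (1) and Ville's inequality to the increments $-z_j\eta_j$, with $\lambda=1/8$. Outside an event of probability $e^{-L}$, we get $-\sum_{j<\vartheta}z_j\eta_j\le8L+U/8$, and thus $U\le84L$.

Since $a_{j+1}=a_j(1-\eta_j^2)$,
$$z_{j+1}\sqrt{a_{j+1}}=z_j\sqrt{a_j}+y_{j+1}-q_j\eta_j^2|y_{j+1}| .$$
When $U\le84L$, summing yields
$$z_\vartheta\sqrt{a_\vartheta}\ge34L+S_\vartheta-x.\tag{5}$$

**Step 3: conclusion.** Suppose that $S_\tau\ge x$ and (5) holds. If $\vartheta=\tau$, then $z_\vartheta\ge2\sqrt L$. Otherwise $|z_\vartheta|>2\sqrt L$.

If $\vartheta<\tau$ and $z_\vartheta<-2\sqrt L$, then (5) gives $S_\tau-S_\vartheta\ge2\sqrt{La_\vartheta}$, while $V_\tau-V_\vartheta\le a_\vartheta$. By Lemma 1, this has probability at most $e^{-L}$. Together with (4),
$$P(S_\tau\ge x)\le\Phi(z_0)+2e^{-L}+e^{-2L}.$$
For independent standard normals $Z,Z'$,
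$$\Phi(z_0)=P\big(\sqrt hZ+\sqrt{a_0-h}\,Z'\ge x-118L\big)\le\bar\Phi\Big(\frac{x-152L}{\sqrt h}\Big)+e^{-2L}.$$
The claim follows. $\square$

### A.3 A lemma on near misses

Let $W$ be a Brownian motion with any starting point. Fix finitely many points $(s_l,c_l)$ with $s_l\ge0$, and let $T=\min\{s_l:W(s_l)\ge c_l\}$, where $\min\emptyset=\infty$.

Call a time $s\ge0$ *$\rho$-close* if some $l$ has $s_l\in[s,s+\rho^2]$ and $c_l\le W(s)+\rho$. Let $O_\rho$ be the Lebesgue measure of the $\rho$-close times before $T$.

**Lemma 3.** *For all $\rho>0$ and integers $k\ge1$, $P(O_\rho>164k\rho^2)\le e^{-k}$.*

*Proof.* Let $\kappa=\sup_\rho\mathbb EO_\rho/\rho^2$. This is finite, being at most the number of points. Fix $\rho$ and put
$$d_s=\big(\min\{c_l:s_l\in[s+\rho^2,s+2\rho^2]\}-W(s)\big)/\rho .$$
Given the path up to $s$, the time $s+\rho^2$ is $\rho$-close with probability $\bar\Phi(d_s-1)$. Therefore
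$$\mathbb EO_\rho\le\rho^2+\mathbb E\int_0^T\bar\Phi(d_s-1)\,ds .$$

Suppose first that $s<T$ and $d_s\le3$. The conditional probability of $T\le s+2\rho^2$ is at least $\bar\Phi(d_s\vee0)\ge\bar\Phi(d_s-1)/17$. Here we used that $\bar\Phi(d-1)/\bar\Phi(d)$ is increasing and is below 17 at $d=3$. These times contribute at most
$$17\int_0^\infty P(s<T\le s+2\rho^2)\,ds\le34\rho^2 .$$

If instead $i-1<d_s\le i$ for an integer $i\ge4$, then $s$ is $i\rho$-close. These times contribute at most
$$\kappa\rho^2\sum_{i\ge4}i^2\bar\Phi(i-2)\le0.4\kappa\rho^2 .$$
Thus $\kappa\le35+0.4\kappa$, so $\kappa\le60$.

Markov's inequality now gives the case $k=1$, for every starting point and every set of points. As in [10], the general case follows from the strong Markov property, applied whenever the accumulated close time reaches a multiple of $164\rho^2$. $\square$

### A.4 Proof of Theorem 1

By monotone convergence, it suffices to treat finitely many looks, and crossings that occur by a fixed index $J$. Replacing the increments after $J$ by independent random signs, we may assume $V_j\to\infty$. The single-look case is then Proposition 1 with $v=0$, since $3e^{-L(v_t)}\le3\delta e^{-8}\le\delta/50$.

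In general, write $g(u)$ for the boundary at a look $u$, and let $\tilde g(u)=g(u)+10^8L(u)^4$. Define
$$H(v,x)=P\big(S(v)\ge x,\ \text{or }S(u)\ge\tilde g(u)\text{ for some look }u\le v\big).$$
This is nonincreasing in $x$, and $H(0,x)=\mathbf 1\{x\le0\}$. We must bound $H(v_*,\infty)$, where $v_*$ is the last look.

**Step 1: a backward walk.** The level sets of $L(\cdot)$ on $(0,\infty)$ are intervals $(n',n]$, which we call *epochs*. In the epoch with value $L$ we have $n+1\le\delta e^{L/2}$. There we set
$$R=10^7L^4,\qquad\text{scales }\rho\in\{2^iR:0\le i<L\},\qquad h_\rho=\rho^2/(16L).$$
Note that $h_R\ge4L$, and that $h_\rho>n$ at the largest scale.

At a state $(v,x)$ with $v$ in this epoch, the *window* of $\rho$ is $((v-h_\rho)\vee n',v]$. Call $\rho$ *free* if $\tilde g(u)\ge x+\rho$ for every look $u$ in its window. One step of the walk has two parts.

1. If $R$ is not free, *reset* $x$ to $\min_u\tilde g(u)-R$, the minimum being over looks in the window of $R$. This lowers $x$ and makes $R$ free.
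2. Take the largest free $\rho$, and move to
$$v'=(v-h_\rho)\vee n',\qquad x'=x-(B(v)-B(v'))-160L .$$

Call the term $160L$ the *fee*. Start at $(v_*,\infty)$, so that the first step resets, and stop on reaching a state $(0,x_{\rm end})$. Each epoch takes at most $n+1$ steps.

Extend $B$ to negative times. The steps begin at stopping times of the Brownian motion $s\mapsto B(v_*-s)-B(v_*)$. So, given the walk so far, $B(v)-B(v')$ is $N(0,v-v')$.

**Step 2: $H$ is nearly a submartingale along the walk.** A reset cannot decrease $H$. Now let $\rho$ be free at $(v,x)$.

Suppose that $S(v)<x$, and that $S(u)\ge\tilde g(u)$ at some look in $(v',v]$. After the first such look, $S$ falls by at least $\rho$ while $V$ grows by at most $h_\rho+1\le\rho^2/(4L)$. By Lemma 1 for $-S$, this has probability at most $e^{-L}$.

Crossings at looks $u\le v'$ are $\mathcal F_{\tau(v')}$-measurable. Applying Proposition 1 from $v'$ to $v$, with threshold $x-S(v')$, therefore gives
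$$H(v,x)\le\mathbb E\big[H(v',x')\mid v,x\big]+4e^{-L}.$$
Iterating,
$$H(v_*,\infty)\le P(x_{\rm end}\le0)+\sum_{\rm epochs}4(n+1)e^{-L}.\tag{6}$$

**Step 3: two likely events.** In each epoch we first require, for every scale $\rho$, that
$$|B(u)-B(u')|<\rho\quad\text{whenever }u,u'\in[0,n]\text{ and }|u-u'|\le h_\rho.\tag{7}$$
Any such pair lies in one of at most $n+1$ intervals $[ih_\rho,(i+2)h_\rho]$. On each, $B$ moves by $\rho/2$ from its initial value with probability at most $4\bar\Phi(\sqrt{2L})\le2e^{-L}$. So (7) fails with probability at most $2L(n+1)e^{-L}$.

A *run* is a maximal sequence of consecutive steps in one epoch, with no reset except possibly in its first step. For a run starting at $(v_0,x_0)$, after any reset, put
$$W(s)=x_0+B(v_0-s)-B(v_0).$$
Apply Lemma 3, conditionally on the start of the run, to $W$ and the points $(v_0-u,\tilde g(u)+R)$, where $u$ ranges over the looks in $(n',v_0]$. Our second requirement is
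$$O_{4\rho}\le164L(4\rho)^2\quad\text{for every run and scale in the epoch}.\tag{8}$$
This fails with probability at most $L(n+1)e^{-L}$.

**Step 4: runs are short.** Assume (7) and (8). We claim that every run has fewer than $K=50000L^3$ steps. Since $160LK\le R$, its fees then total at most $R$.

Suppose a run has at least $K$ steps, and consider its first $K$. Take one of them, of scale $\rho$, starting at $(v,x)$. With $s=v_0-v$,
$$W(s)-R\le x\le W(s).$$
For a look $u$ in its window, (7) and freeness give
$$W(v_0-u)<W(s)+\rho\le x+R+\rho\le\tilde g(u)+R .$$
So no look passed in these steps triggers the time $T$ of Lemma 3. In particular, $T\ge s$ at the start of each of them.

Suppose that $\rho$ is not the largest scale and that $s\ge h_\rho$. Since $2\rho$ is not free, some look $u$ has $v_0-u\in[s,s+4h_\rho]$ and $\tilde g(u)<x+2\rho$. For every $s'\in[s-h_\rho,s)$, (7) gives
$$\tilde g(u)+R<W(s)+3\rho<W(s')+4\rho .$$
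Since $5h_\rho\le(4\rho)^2$, all these $s'$ are $4\rho$-close times before $T$.

Distinct steps of scale $\rho$ start at least $h_\rho$ apart. So these intervals are disjoint, and at most one such step has $s<h_\rho$. By (8), the number of steps of scale $\rho$ is at most
$$1+O_{4\rho}/h_\rho\le1+41984L^2 .$$
The largest scale occurs at most once, because it ends the epoch. Summing over the $L$ scales gives fewer than $K$ steps, a contradiction.

**Step 5: conclusion.** Assume (7) and (8) in all epochs. Let the walk's last reset occur at time $v$, in an epoch with parameters $L,R$. It sets $x=\tilde g(u)-R$ for a look $u$ in that epoch with $|u-v|\le h_R$.

From then on, there is one run in this epoch and one in each earlier epoch. Their fees total at most $R(1+16^{-1}+16^{-2}+\cdots)\le2R$. Using (7),
$$x_{\rm end}\ge\tilde g(u)-3R-B(v)\ge\tilde g(u)-4R-B(u)\ge g(u)-B(u).$$
So $x_{\rm end}\le0$ forces $B(u)\ge g(u)$.

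The errors in (6), (7) and (8) sum to at most
$$\delta\sum_{L=16,32,\dots}(3L+4)e^{-L/2}\le\delta/50.\qquad\square$$

### A.5 Proof of Theorems 2 and 3

We use the notation of Section 5. Theorem 2 is the case $\gamma_i=\Gamma=1$, $\mu_i=\mu$, $Y_i=X_i$. At most $\delta e^{L/2}$ indices $t$ have $L_t=L$, so
$$\sum_te^{-L_t}\le\delta/2000.\tag{9}$$

Put $y_i=w_i(Y_i-\mu)=\lambda_i\gamma_i(X_i-\mu_i)$, $S_j=\sum_{i\le j}y_i$ and $V_j=\sum_{i\le j}y_i^2$. In the WoR case, set $y_i=0$ for $i>n$. If all weights vanish, then $G_t=\mathbb R$ for all $t$. Otherwise the $\lambda_i$ are nonincreasing after $\nu$. So, given $\mathcal F_\nu$, the process $S/b$ is a martingale with increments bounded by 1. Also $b\ge2$, because $Q_j\le j/4$.

**Step 1: the observable clock is accurate.** Completing the square,
$$V_j-\widehat V_j=M_j^2\Big/\sum_{i\le j}w_i^2,\qquad M_j=\sum_{i\le j}w_iy_i\qquad(j>\nu).$$
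Let $U_j=b^2\sum_{i\le j}w_i^2/4$ and $u=U_{\nu+1}$. By Hoeffding's lemma, $\exp(\theta M_j-\theta^2U_j/2)$ is a supermartingale given $\mathcal F_\nu$.

Mix over $\theta\sim N(0,1/u)$, as in [19], and apply Ville's inequality. With probability at least $1-\delta/10$, for all $j>\nu$,
$$M_j^2\le(U_j+u)\big[\log(1+U_j/u)+2\log(10/\delta)\big]\le4U_jL_j .$$
The last inequality uses $1\le U_j/u\le\Gamma^4j$. On this event,
$$0\le V_j-\widehat V_j\le b^2L_j\quad\text{for all }j.\tag{10}$$

**Step 2: coverage.** Let $\tau_t=\min\{j:V_j\ge v_t\}$. Apply Theorem 1, given $\mathcal F_\nu$, to $S/b$ with times $v_t/b^2$ and boundary $g_t/b$. Brownian scaling preserves the level, and $L(v_t/b^2)\le L_t$. So, outside an event of probability $(\alpha-\delta)/2+\delta/50$,
$$S_{\tau_t}<g_t+bD(L_t)\quad\text{whenever }\tau_t<\infty .$$

If (10) holds and $j_t\le t$, then
$$v_t\le V_{j_t}\le\widehat V_{j_t-1}+b^2L_t+b^2\le v_t+4b^2L_t .$$
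Apply Lemma 1 to $S/b$ from $\tau_t$, with $a=4L_t$. By (9), outside a further event of probability $\delta/2000$, we have $S_{j_t}-S_{\tau_t}<4bL_t$ for all such $t$. Then no lower endpoint of any $G_t$ exceeds $\mu$. Upper endpoints are treated symmetrically.

For $E_t$, the cases $\mu\in\{0,1\}$ are trivial. Otherwise let $\mathcal K_t(\lambda)=\prod_{i\le t}(1+\lambda(X_i-\mu))$ on $[-1/(1-\mu),1/\mu]$. Then $\mathbb E\mathcal K_t(\lambda)\le1$. This follows from the martingale property or, in the WoR case, from Maclaurin's inequality.

Moving a fraction $r$ of the way from a maximizer of $\mathcal K_t$ to either endpoint retains at least $(1-r)^t$ of the maximum, since each factor is affine and nonnegative. So the uniform average of $\mathcal K_t$ is at least $\max\mathcal K_t/(t+1)$. Markov's inequality gives
$$P(\exists t:\mu\notin E_t)\le\sum_t\frac{\delta}{4t(t+1)}\le\frac\delta4 .$$

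The total error on each side is at most
$$\frac{\alpha-\delta}2+\delta\Big(\frac1{50}+\frac1{10}+\frac1{2000}+\frac14\Big)\le\frac\alpha2 .$$
This proves coverage, including for the running intersection.

**Step 3: a good event for the width.** Now let the data be iid or sampled WoR, and put $Z_j=\sum_{i\le j}((X_i-\mu)^2-\sigma^2)$. Hoeffding's and Bernstein's inequalities hold in both cases, because a WoR sum is dominated in convex order by its iid counterpart [8, Theorem 4]. By (9), with probability at least $1-\delta$ we have (10) and, for all $j$,
$$\Big|\sum_{i\le j}(X_i-\mu)\Big|\le\sqrt{jL_j/2},\qquad|Z_j|\le\sigma\sqrt{2jL_j}+L_j .$$
We work on this event. Since $Q_j=j\sigma^2+Z_j-j(\bar X_j-\mu)^2$,
$$\sigma\sqrt j-3\sqrt{L_j}\le\sqrt{Q_j}\le\sigma\sqrt j+\sqrt{L_j}.\tag{11}$$
It suffices to show, at each look $t$, that
$$\operatorname{hw}(C_t)\le\sigma g_t/v_t+C_\star\Gamma^6D(L_t)/t.\tag{12}$$

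The log-threshold defining $E_t$ is at most $2L_t$. If $m$ meets that threshold and $d=|\bar X_t-m|$, then for all $\lambda\in(0,1/2]$,
$$2L_t\ge\lambda td-\lambda^2(Q_t+td^2)\ge\lambda td/2-\lambda^2Q_t .$$
Taking $\lambda=\min\{1/2,\sqrt{L_t/Q_t}\}$ and using (11),
$$\operatorname{hw}(E_t)\le6\sigma\sqrt{L_t/t}+14L_t/t .$$
This proves (12) unless
$$\varepsilon:=\frac{\sqrt{L_t/t}}\sigma\le\frac1{9A^2}\quad\text{and}\quad\frac{g_t}{v_t}\le6\sqrt{L_t/t}.\tag{13}$$
We assume (13) from now on.

**Step 4: the weights.** By (11),
$$\nu\le\lceil(2A+3)^2\varepsilon^2t\rceil\le9A^2\varepsilon^2t\le\varepsilon t .$$
The definition of $\nu$ and (11) also give $\underline\sigma_\nu\ge\frac12\sqrt{Q_\nu/\nu}\ge\sigma/3$.

For $i\le t$ we have $L_i/i\ge L_t/(2t)$, since before rounding to a power of two this ratio is nonincreasing. So for $\nu\le i<t$, (11) gives
$$\sigma-(A+3)\sqrt{L_t/i}\le\underline\sigma_i\le\sigma-(A-1)\sqrt{L_t/(2t)}\le\sigma(1-A\varepsilon/2).$$
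Consequently $b\le3\Gamma/\sigma$ and, for $\nu<i\le t$,
$$1+A\varepsilon\le\sigma^2\lambda_i^2\le9,\qquad\sigma\lambda_i-1\le3(A+3)\varepsilon\sqrt{t/(i-1)}.\tag{14}$$

**Step 5: the clock runs ahead.** Put $c_i=\lambda_i^2\gamma_i^2$. On $\nu<i\le t$, this sequence is bounded by $b^2$. Its total variation is at most $2b^2$, since it is a product of two monotone sequences. Also $\max_{j\le t}|Z_j|\le2\sigma^2\varepsilon t$. Summation by parts gives, for $j\le t$,
$$\Big|\sum_{i\le j}c_i\big((X_i-\mu)^2-\sigma^2\big)\Big|\le4b^2\cdot2\sigma^2\varepsilon t\le72\Gamma^2\varepsilon t .$$

In the WoR case,
$$|\mu_i-\mu|=\frac{|\sum_{l<i}(X_l-\mu)|}{N-i+1}\le\Gamma\sigma\varepsilon,\qquad\sum_{i\le t}|X_i-\mu|\le\sqrt{t(t\sigma^2+Z_t)}\le2\sigma t .$$
So replacing $\mu$ by $\mu_i$ changes $\sum_{i\le j} c_i(X_i-\mu)^2$ by at most $45\Gamma^3\varepsilon t$.

Finally, $b^2L_t\le\Gamma^2\varepsilon t$. Together with (10), these bounds give
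$$\Big|\widehat V_j-\sigma^2\sum_{i\le j}c_i\Big|\le118\Gamma^3\varepsilon t\qquad(j\le t).\tag{15}$$
By (14), $\nu\le\varepsilon t$, $v_t\ge t$ and $A=125\Gamma^3$,
$$\widehat V_t\ge(1+A\varepsilon)(v_t-\Gamma^2\varepsilon t)-118\Gamma^3\varepsilon t\ge v_t .$$
Hence $j_t\le t$.

**Step 6: the width.** By (14), and by (15) at $j=j_t$,
$$\begin{aligned}\sigma\sum_{i\le j_t}w_i&=\sigma^2\sum_{i\le j_t}c_i-\sum_{i\le j_t}\gamma_i^2\,\sigma\lambda_i(\sigma\lambda_i-1)\\&\ge v_t-118\Gamma^3\varepsilon t-18(A+3)\Gamma^2\varepsilon t\ \ge\ v_t(1-20A\Gamma^2\varepsilon).\end{aligned}$$
By (13), $40A\Gamma^2\varepsilon\le1$. Therefore
$$\begin{aligned}\operatorname{hw}(G_t)&\le\frac{\sigma g_t+3\Gamma(D(L_t)+4L_t)}{v_t}\,(1+40A\Gamma^2\varepsilon)\\&\le\frac{\sigma g_t}{v_t}+\frac{240A\Gamma^2L_t+6\Gamma(D(L_t)+4L_t)}t .\end{aligned}$$
This proves (12). $\square$

### A.6 Proof of Corollaries 1 and 2, and of (3)

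Write $z=z_{1-\alpha/2}>0$. The normal hazard rate exceeds $0.79$ on $[0,\infty)$. So for $x\in[0,1]$,
$$\bar\Phi(z+x)\le(\alpha/2)e^{-0.79x}\le(\alpha/2)(1-x/2).\tag{16}$$

Gaussian isoperimetry [3] states that if $F$ is a 1-Lipschitz function of a standard normal vector and $P(F<0)\ge\Phi(z)$, then $P(F<x)\ge\Phi(z+x)$ for $x>0$. Apply it to $F=\max_{t\le T}(B(t)-g_t)/\sqrt t$ and let $T\to\infty$. By (16), the boundary $g_t+\sqrt{t/n}$ has level $(\alpha-\delta)/2$ for $\delta=\alpha/(2\sqrt n)$. Theorem 2 now gives Corollary 1.

For Corollary 2, take $\delta=\alpha/(2n^2)$ and the single look $g_n=(z+n^{-2})\sqrt{v_n}$. This has level $(\alpha-\delta)/2$ by (16), so Theorem 2 applies.

The same choice in Theorem 3 gives (3), because
$$v_n\ge\sum_{i\le n}\frac{N^2}{(N-i+1)(N-i+2)}=\frac{N^2n}{(N+1)(N-n+1)}.\qquad\square$$

### A.7 Proof of Proposition 2

Write $z=z_{1-\alpha/2}$ and $e_n=\sqrt{\log n/n}$. For a small $\kappa>0$, set
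$$c=\frac{z\kappa(1-2p)}{4\sigma},\qquad r=\frac{\sigma z+ce_n}{\sqrt n},\qquad p_1=p+\kappa e_n,\qquad p_2=p_1+2r .$$
Let $\sigma_i^2=p_i(1-p_i)$. Then $\sigma_2/\sigma_1=1+O(n^{-1/2})$ and
$$\sqrt n\,r/\sigma_1=z-(c/\sigma+o(1))e_n .$$

Let $[l,u]$ be the interval, and let $F=\{l\le p_1,\ u\ge p_2\}$. On $F$, the half-width is at least $r$.

Consider the test of $p_1$ against $p_2$ that rejects when $l>p_1$. Its two error probabilities sum to at most $\alpha+P_{p_2}(F)$. By the Neyman–Pearson lemma, the smallest possible sum is attained by thresholding $\sum X_i$. By the Berry–Esseen theorem, that sum is at least $2\bar\Phi(\sqrt n\,r/\sigma_1)-O(n^{-1/2})$. Hence $P_{p_2}(F)\ge n^{-1/2}$ for large $n$.

The likelihood ratio $\Lambda=dP_{p_2}/dP_p$ satisfies
$$\mathbb E_p\Lambda^4=\big(1+O((p_2-p)^2)\big)^n\le n^{1/4}$$
for large $n$, provided $\kappa$ is small enough. Hölder's inequality gives $n^{-1/2}\le P_p(F)^{3/4}n^{1/16}$, that is, $P_p(F)\ge n^{-3/4}$. $\square$
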